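\documentclass[10pt]{amsart}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{natbib}
\renewcommand{\cite}{\citet}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\L}{\mathcal{L}}

\title[The exercise boundary near maturity]{The optimal exercise boundary of American options\\ near maturity for all L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the first order behavior near maturity of the optimal exercise boundary of the American put in every exponential L\'evy model. Earlier results cover special classes of processes and, to our knowledge, none with upward jumps of infinite variation, such as the normal inverse Gaussian model. If the boundary stays away from the strike and the process has infinite variation, the boundary moves like a finite horizon Gittins index of the process. We compare this index with the expected running maximum, with sharp constants, and show that the same law governs general pay-offs on several assets. In all remaining cases we obtain an explicit formula.
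\end{abstract}

\maketitle

\section{Introduction}

Consider a probability space that carries a Wiener process $W$ and an independent Poisson random measure $N$ on $\R_+\times\R$ with intensity $dt\,\nu(dz)$, where $\nu$ is an arbitrary L\'evy measure. Write $\widetilde N$ for the compensated measure. We model the stock price by $S_t=S_0e^{X_t}$, in which
\begin{equation}\label{eq:X}
X_t=\mu t+M_t+\int_0^t\!\!\int_{|z|>1}z\,N(ds,dz),\qquad M_t=\sigma W_t+\int_0^t\!\!\int_{|z|\le1}z\,\widetilde N(ds,dz),
\end{equation}
and $\sigma\ge0$. Our only assumption is the pricing relation $\E e^{X_t}=e^{(r-q)t}$, where $r>0$ is the interest rate and $q\ge0$ the dividend rate. The process $X$ has finite variation if $\sigma=0$ and $\int_{|z|\le1}|z|\,\nu(dz)<\infty$, and infinite variation otherwise.

Let $\S_t$ be the set of stopping times with values in $[0,t]$. With time $t$ left to maturity, the American put with strike $K$ is worth
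\[
\sup_{\tau\in\S_t}\E\big[e^{-r\tau}(K-S_\tau)^+\big].
\]
It is exercised when the stock price is at most $Ke^{b(t)}$, and $b$ is called the exercise boundary or free boundary.

For jump diffusions, \cite{bx} proved that $b$ is continuously differentiable for $t>0$. They removed the condition $d\ge0$ of \cite{yang}, where
\begin{equation}\label{eq:d}
d\triangleq r-q-\int_{z>0}(e^z-1)\,\nu(dz)\in[-\infty,\infty).
\end{equation}
The point $t=0$ has to be excluded, since $b$ is singular there. The sign of $d$ decides where the boundary starts: $b(0+)=0$ if $d\ge0$, while $b(0+)$ is an explicit number $B<0$ if $d<0$ (see \cite{leven}, \cite{yang} and \cite{lm08}). The goal of this paper is to describe the singularity at $t=0$ for every L\'evy process.

This question has been studied one class of models at a time. In the Black--Scholes model, \cite{barles} found the rate $\sqrt{t\log(1/t)}$ for $d>0$, and \cite{lv} treated $d\le0$. For jump diffusions, the case $d>0$ is due to \cite{pham} and the case $d\le0$ to \cite{bl}. \cite{lm13} treated $d>0$ when the jumps have finite variation, and when $\sigma=0$ and the downward jumps have a stable-like density. Recently \cite{fg} treated $\sigma>0$, either with $d>0$, or with $d<0$ and jumps of finite variation. As far as we know, no rate has been obtained for a pure jump model with $d\le0$, or for any model with $d=-\infty$. This leaves out the normal inverse Gaussian, Meixner and generalized hyperbolic models, and the CGMY models with $Y\ge1$, all of which have $d=-\infty$.

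We will show that three formulas cover all cases. We write $f\sim g$ if $f/g\to1$ as $t\downarrow0$.
\begin{enumerate}
\item[(a)] Let $d<0$ and let $X$ have infinite variation. If $\nu(\{-B\})=0$, then
\[
B-b(t)\sim G_0(t)\triangleq\sup_{\tau\in\S_t}\frac{\E\int_0^\tau M_s\,ds}{\E\tau},
\qquad\text{and}\qquad
\frac12\,\E\sup_{s\le t}M_s\le G_0(t)\le\E\sup_{s\le t}M_s .
\]
Both constants are sharp. An atom at $-B$ replaces $G_0$ by a related index of the same order.
\item[(b)] Let $d<0$ and let $X$ have finite variation. Then $(B-b(t))/t$ converges to an explicit constant.
\item[(c)] Let $d\ge0$. Unless $X$ is nondecreasing, in which case $b\equiv0$,
\[
-b(t)\sim\inf_{\theta\ge1}\frac{t\psi(\theta)+\ell(t)}{\theta}.
\]
Here $\psi$ is the Laplace exponent of the Brownian part and the downward jumps, and $\ell$ is an explicit logarithmic term.
\end{enumerate}
None of these statements needs a density or a scaling limit. For example, the boundary moves like $t\log(1/t)$ in the normal inverse Gaussian model and like $t^{1/Y}$ in the CGMY model with $1<Y<2$.

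We prove (a) for general pay-offs on any number of assets. For multi-dimensional problems near maturity, see \cite{nystrom} and \cite{shah} for diffusions, and \cite{leven08} for the limiting exercise region in the presence of jumps.

Two points make this generality possible. First, an expansion of the price does not by itself locate the boundary, because close to the boundary the optimal stopping time is very short. Every error has to be bounded by a multiple of $\E\tau$, uniformly in $\tau$. We obtain such bounds from an inequality of Wald type that holds for all L\'evy processes (Lemma~\ref{lem:wald}). It replaces the lower bounds on the second derivative of the price used in earlier work. Second, at the strike we construct an explicit traveling wave supersolution (Lemma~\ref{lem:super}) whose speed matches a uniform large deviation bound.

The limiting stopping problem in (a) goes back to \cite{lv} in the Brownian case, and the effect of an atom was discovered by \cite{bl}. The comparison with the European put in (c) follows \cite{barles} and \cite{lm13}. Gittins indices were linked to American puts by \cite{ek} (see also \cite{bank}), and the infinite horizon index of a L\'evy process was studied by \cite{km}. Our results are of first order only. In special cases more is known, see \cite{cc} and \cite{fg}.

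Section 2 collects the properties of the value function that we need, and Section 3 studies the index. Sections 4, 5 and 6 prove (a), (b) and (c). Section 7 gives examples and the H\"older exponent of $b$ at maturity. Two technical proofs are placed in the Appendix. The main results are Theorems~\ref{thm:index}, \ref{thm:general}, \ref{thm:put}, \ref{thm:fv} and \ref{thm:strike}.

\section{Properties of the value function}

We set $x=\log(S_0/K)$ and divide prices by $K$. The value function and the time value become
\begin{equation}\label{eq:u}
u(x,t)=\sup_{\tau\in\S_t}\E\big[e^{-r\tau}g(x+X_\tau)\big],\qquad w\triangleq u-g,\qquad g(x)=(1-e^x)^+ .
\end{equation}
Since $\E e^{-r\tau+X_\tau}\le1$, $u$ is a $1$-Lipschitz function of $e^x$. Hence $u(x,t)+e^x-1$ is nonnegative and nondecreasing in $x$. With $b(t)=\sup\{x\le0:w(x,t)=0\}$ we therefore have
\begin{equation}\label{eq:b}
w(x,t)=0\iff x\le b(t),\qquad x<0 .
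\end{equation}

For any bounded Lipschitz pay-off $g$, in any dimension, $e^{-rs}u(x+X_s,t-s)$ is a supermartingale that dominates the discounted pay-off (see \cite{ps}). Consequently, for every stopping time $\zeta$,
\begin{equation}\label{eq:dpp}
u(x,t)=\sup_{\tau\in\S_t}\E\Big[e^{-r\tau}g(x+X_\tau)1_{\{\tau<\zeta\}}+e^{-r\zeta}u(x+X_\zeta,t-\zeta)1_{\{\zeta\le\tau\}}\Big].
\end{equation}

\begin{remark}\label{rem:filtration}
All stopping problems in this paper are Markovian. Their values do not change if the filtration is enlarged, provided that the underlying process remains a L\'evy process in the larger filtration.
\end{remark}

Let $\L$ be the generator of $X$. For $x<0$ the pricing relation gives
\begin{equation}\label{eq:J}
J(x)\triangleq\L g(x)-rg(x)=qe^x-r+\int(e^{x+z}-1)^+\nu(dz).
\end{equation}
This is the auxiliary function $J_0$ of \cite{bx}. It is nondecreasing and convex, both in $x$ and in $e^x$, with $J(-\infty)=-r$ and $J(0-)=-d$. If $d<0$, it has a unique zero $B<0$. Differentiating \eqref{eq:J} from each side and using $J(B)=0$, we obtain
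\begin{equation}\label{eq:kappa}
J(B+v)=\kappa v+av^++o(|v|),\qquad \kappa\triangleq r+\nu((-B,\infty)),\qquad a\triangleq\nu(\{-B\}).
\end{equation}

For processes of finite variation, the kink of $g$ does not obstruct Dynkin's formula.

\begin{lemma}\label{lem:dynkin}
Let $X$ be any L\'evy process of finite variation, with drift $\delta$. Put $\L g=\delta g'+\int(g(\cdot+z)-g)\,\nu(dz)$, with any value for $g'(0)$. Then for $\tau\in\S_t$,
\[
\E\big[e^{-r\tau}g(x+X_\tau)\big]-g(x)=\E\int_0^\tau e^{-rs}(\L g-rg)(x+X_s)\,ds .
\]
\end{lemma}

\begin{proof}
Apply Dynkin's formula to mollifications of $g$ and use dominated convergence. If $\delta\ne0$, we need $\P(x+X_s=0)=0$ for almost every $s$. When $\nu$ is infinite, $X_s$ has no atoms (Theorem 27.4 in \cite{sato}). When $\nu$ is finite, the atoms of $X_s-\delta s$ lie in a countable set that does not depend on $s$.
\end{proof}

\section{An auxiliary index}

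\subsection{An inequality of Wald type}
The next proof restarts the process at $\tau$, in the spirit of the restart interpretation of the Gittins index in \cite{kv}.

\begin{lemma}\label{lem:wald}
Let $Y$ be a L\'evy process in $\R^n$ and let $f:\R^n\to[0,\infty)$ be continuous. Then for every $\tau\in\S_t$,
\[
\E\int_0^\tau f(Y_s)\,ds\le\E\tau\cdot\E\sup_{s\le t}f(Y_s).
\]
\end{lemma}

\begin{proof}
We may assume $\E\tau>0$. Take independent copies $(Y^k,\tau_k)$ of $(Y,\tau)$ and let $T_k=\tau_1+\dots+\tau_k$, $T_0=0$. Join the paths $(Y^k_s)_{s\le\tau_k}$ end to end. By the strong Markov property, the resulting process $\widehat Y$ has the law of $Y$. For $T_k\le s<T_{k+1}$ put $f_s=f(\widehat Y_s-\widehat Y_{T_k})$. Since $s-T_k\le t$,
\[
f_s\le\sup_{(s-t)^+\le v\le s}f(\widehat Y_s-\widehat Y_v).
\]
Time reversal at the fixed time $s$ (Lemma II.2 in \cite{bertoin}) gives $\E f_s\le\E\sup_{v\le t}f(Y_v)$.

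Let $n_R$ be the expected number of $k\ge0$ with $T_k\le R$. The event $\{T_k\le R\}$ is independent of $(Y^{k+1},\tau_{k+1})$. Hence $n_R\,\E\tau\ge R$, and
\[
n_R\,\E\int_0^\tau f(Y_s)\,ds\le\E\int_0^{R+t}f_s\,ds\le(R+t)\,\E\sup_{s\le t}f(Y_s).
\]
Let $R\to\infty$.
\end{proof}

\subsection{The index and the running maximum}
In this subsection $M$ is any real L\'evy process with mean zero. For $\beta\ge0$ let $\varphi_\beta(v)=v+\beta v^+$, and define
\begin{equation}\label{eq:G}
G_\beta(t)\triangleq\min\big\{y\in\R:\ \E[\tau\,\varphi_\beta(M_t-y)]\le0\text{ for all }\tau\in\S_t\big\},\qquad m(t)\triangleq\E\sup_{s\le t}M_s .
\end{equation}
We write $G_\beta(t;M)$ and $m(t;M)$ when the process has to be specified. For integrable $\Phi$ we have
\begin{equation}\label{eq:tower}
\E[\tau\Phi]=\E\int_0^\tau\E[\Phi\mid\F_s]\,ds .
\end{equation}
Thus Remark~\ref{rem:filtration} applies to \eqref{eq:G}, and $G_0$ is the index defined in the Introduction.

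By time reversal, $M_t-\inf_{s\le t}M_s$ has the law of $\sup_{s\le t}M_s$. Hence
\begin{equation}\label{eq:msym}
m(t;-M)=m(t;M),\qquad m(t)\le\E\sup_{s\le t}|M_s|\le2m(t).
\end{equation}
If $M=M'+M''$, where $M'$ is a square integrable martingale and $M''$ is a compensated sum of summable jumps, Doob's inequality gives
\begin{equation}\label{eq:mup}
m(t)\le2\big(\E|M'_t|^2\big)^{1/2}+2\,\E\sum_{s\le t}|\Delta M''_s| .
\end{equation}

\begin{theorem}\label{thm:index}
For every L\'evy process $M$ with mean zero and every $t>0$,
\begin{equation}\label{eq:Gbounds}
\tfrac12m(t)\le G_0(t)\le m(t),\qquad G_0(t)\le G_\beta(t)\le(1+2\beta)\,m(t).
\end{equation}
If $(M,M')$ is a L\'evy process with mean zero, then
\begin{equation}\label{eq:Glip}
|G_\beta(t;M+M')-G_\beta(t;M)|\le(1+2\beta)\,m(t;M').
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:tower} and Lemma~\ref{lem:wald} with $f(v)=v^+$,
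\[
\E[\tau M_t]\le m(t)\,\E\tau,\qquad \E[\tau M_t^+]\le\E\int_0^\tau\big(M_s^++m(t)\big)ds\le2m(t)\,\E\tau .
\]
For $y\ge0$ we have $\varphi_\beta(M_t-y)\le M_t-y+\beta M_t^+$, so both upper bounds follow. Also $G_0\le G_\beta$, since $\varphi_0\le\varphi_\beta$.

For the lower bound we use the prevailing charge argument of \cite{weber}. Fix $\eps>0$, and let $T_0=0$ and $T_{k+1}=\inf\{s>T_k:M_s\le M_{T_k}-\eps\}$. The strong Markov property and the definition of $G_0$ give
\[
\E\int_{T_k\wedge t}^{T_{k+1}\wedge t}(M_s-M_{T_k})\,ds\le G_0(t)\,\E[T_{k+1}\wedge t-T_k\wedge t].
\]
For $T_k\le s<T_{k+1}$ we have $M_{T_k}\le\inf_{v\le s}M_v+\eps$. Summing over $k$ and letting $\eps\downarrow0$, we obtain $\int_0^tm(s)\,ds\le tG_0(t)$. Since $m(t)\le m(s)+m(t-s)$, the integral is at least $tm(t)/2$.

Finally, $\varphi_\beta$ is subadditive, so $G_\beta(t;M)$ is subadditive in $M$. Together with \eqref{eq:Gbounds} and \eqref{eq:msym}, this gives \eqref{eq:Glip}.
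\end{proof}

\subsection{The index for small times}
From now on $M$ is the martingale in \eqref{eq:X}.

\begin{lemma}\label{lem:m}
We have $m(t)=O(\sqrt t)$. If $X$ has infinite variation, then $m(t)/t\to\infty$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:mup}. Next, $2m(t)\ge\E|M_t|$. By Jensen's inequality, $\E|M_t|\ge\sigma\E|W_t|$ and $\E|M_t|\ge\E|M_t^\eps|$, where $M^\eps$ is the compensated sum of the jumps with $\eps<|z|\le1$. Restricting to the event of exactly one such jump, we get $\liminf_{t\downarrow0}\E|M^\eps_t|/t\ge\int_{\eps<|z|\le1}|z|\,\nu(dz)$. Let $\eps\downarrow0$.
\end{proof}

The index can be evaluated when $\sigma>0$, or when
\begin{equation}\label{eq:tails}
\sigma=0,\qquad y^\alpha\nu((y,\infty))\to c_+,\qquad y^\alpha\nu((-\infty,-y))\to c_-\quad(y\downarrow0),\qquad 0<c_++c_-<\infty .
\end{equation}

\begin{proposition}\label{prop:eval}
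\begin{enumerate}
\item[(i)] If $\sigma>0$, then $G_\beta(t)\sim\sigma\,G_\beta(1;W)\sqrt t$.
\item[(ii)] If \eqref{eq:tails} holds with $1<\alpha<2$, then $G_\beta(t)\sim G_\beta(1;Z)\,t^{1/\alpha}$. Here $Z$ is the stable process with mean zero whose L\'evy measure has tails $c_\pm y^{-\alpha}$.
\item[(iii)] If \eqref{eq:tails} holds with $\alpha=1$, then $G_0(t)\sim\max\{c_+,c_-/2\}\,t\log(1/t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf (i)} Splitting the jumps at an arbitrarily small level in \eqref{eq:mup} gives $m(t;M-\sigma W)=o(\sqrt t)$. Now use \eqref{eq:Glip} and Brownian scaling.

{\bf (ii)} Let $\Pi$ be a Poisson random measure on $\R_+\times\R$ with Lebesgue intensity. For $v>0$ let $f(v)=\sup\{y>0:\nu((y,1])>v\}$, with $\sup\emptyset=0$. Define $f(v)\le0$ for $v<0$ in the same way from the negative jumps. Let $f_0(v)=\pm(c_\pm/|v|)^{1/\alpha}$ for $\pm v>0$. The compensated integrals of $f$ and $f_0$ against $\Pi$ are versions of $M$ and $Z$. By \eqref{eq:tails}, $f-f_0=o(|v|^{-1/\alpha})$ as $|v|\to\infty$, and $f-f_0$ is locally integrable. Hence \eqref{eq:mup} gives
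\[
m(t;M-Z)\le2\Big(t\int_{|v|>1/t}(f-f_0)^2dv\Big)^{1/2}+2t\int_{|v|\le1/t}|f-f_0|\,dv=o(t^{1/\alpha}).
\]
Now use \eqref{eq:Glip} and the scaling of $Z$.

{\bf (iii)} Put $L=\log(1/t)$ and $y=t\sqrt L$. Let $M'$ be the compensated sum of the jumps with $y<|z|\le1$. Since $\int_{|z|\le y}z^2\nu(dz)=O(y)$, we have $m(t;M-M')=O(tL^{1/4})$. So it suffices to evaluate $G_0(t;M')$. The jump rate $\lambda$ of $M'$ satisfies $\lambda t\to0$, and
\[
U_\pm\triangleq\int_{y<\pm z\le1}|z|\,\nu(dz)=c_\pm L+o(L).
\]
The drift of $M'$ is $U_--U_+$. An upward jump of size $z$ at time $s\le\tau$ adds at most $z(t-s)$ to $\int_0^\tau M'_s\,ds$, and downward jumps decrease this integral. Therefore
\[
\E\int_0^\tau M'_s\,ds\le\tfrac12(U_--U_+)\,\E\tau^2+U_+\E\int_0^\tau(t-s)\,ds
=\E\big[\tau\big(tU_++(\tfrac12U_--U_+)\tau\big)\big].
\]
The right side is at most $t\max\{U_+,U_-/2\}\,\E\tau$.

Conversely, fix $\theta\in(0,1]$ and let $\zeta$ be the first jump time of $M'$. Let $\tau=t$ if $\zeta\le\theta t$ and that jump is upward. Otherwise let $\tau=\zeta\wedge\theta t$. Then $\E\tau\sim\theta t$, and the martingale property after $\zeta$ gives
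\begin{align*}
\E\int_0^\tau M'_s\,ds&=\tfrac12(U_--U_+)\,\E(\zeta\wedge\theta t)^2+\E\big[(t-\zeta)M'_\zeta;\ \zeta\le\theta t,\ \Delta M'_\zeta>0\big]\\
&=\theta t^2\big(U_++(\tfrac12U_--U_+)\theta\big)+o(t^2L).
\end{align*}
Take $\theta=1$ or let $\theta\downarrow0$.
\end{proof}

\begin{remark}
The constants $\frac12$ and $1$ in \eqref{eq:Gbounds} are sharp. In the proof of (iii) we have $e^{-\lambda t}(U_--U_+)t\le m(t;M')\le(U_++U_-)t$. Hence $G_0/m\to\frac12$ if $c_+=0$, and $G_0/m\to1$ if $c_-=0$.
\end{remark}

\section{The free boundary follows the index}

\subsection{General pay-offs on several assets}
In this subsection $X$ is any L\'evy process of infinite variation in $\R^n$, decomposed as in \eqref{eq:X}. No moment condition is needed. We define $u$ and $w$ by \eqref{eq:u} for a pay-off that satisfies
\begin{equation}\label{eq:g}
g\text{ is bounded, Lipschitz and semiconvex on }\R^n,\text{ and of class }C^3\text{ near a point }x_0 .
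\end{equation}
Semiconvex means that $g+C|x|^2$ is convex for some $C$. The function $J=\L g-rg$ is defined near $x_0$, and we assume that $J(x_0)=0$. Its directional derivative
\[
\varphi(v)\triangleq\lim_{s\downarrow0}\frac{J(x_0+sv)}{s}
\]
exists and is convex and positively homogeneous (see \eqref{eq:phi}). In particular it is subadditive. Put
\[
\overline m(t)\triangleq\E\sup_{s\le t}|M_s|,\qquad
\Sigma_t\triangleq\big\{y\in\R^n:\ \E[\tau\,\varphi(y+M_t)]\le0\text{ for all }\tau\in\S_t\big\}.
\]
Lemma~\ref{lem:m}, applied to the coordinates of $M$, shows that $t=o(\overline m(t))$ and $\overline m(t)=O(\sqrt t)$.

\begin{lemma}\label{lem:reduction}
For every $R>0$ there is a function $\eps(t)$, tending to $0$ as $t\downarrow0$, with the following property. For small $t$ and $|y|\le R\,\overline m(t)$ we can write $w(x_0+y,t)=\sup_{\tau\in\S_t}Q(\tau)$, where
\[
\big|Q(\tau)-\E[\tau\,\varphi(y+M_t)]\big|\le\eps(t)\,\overline m(t)\,\E\tau\qquad\text{for all }\tau\in\S_t .
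\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:1}.
\end{proof}

The next theorem says that near $x_0$ the exercise region is $x_0+\Sigma_t$, up to a displacement of size $o(\overline m(t))$.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:g}, $J(x_0)=0$, and $\varphi(\mathbf e)<0$ for some $\mathbf e\in\R^n$. Fix $R,\eta>0$. For all small $t$ and all $|y|\le R\,\overline m(t)$:
\begin{enumerate}
\item[(i)] if $y-\eta\,\overline m(t)\,\mathbf e\in\Sigma_t$, then $w(x_0+y,t)=0$;
\item[(ii)] if $y+\eta\,\overline m(t)\,\mathbf e\notin\Sigma_t$, then $w(x_0+y,t)>0$.
\end{enumerate}
Moreover, $w(x_0+y,t)=\sup_{\tau\in\S_t}\E[\tau\,\varphi(y+M_t)]+o(t\,\overline m(t))$ uniformly in such $y$.
\end{theorem}

\begin{proof}
Let $c=-\eta\,\varphi(\mathbf e)>0$. By subadditivity, $\varphi(v+\eta\,\overline m(t)\mathbf e)\le\varphi(v)-c\,\overline m(t)$ for all $v$. In case (i) this gives $\E[\tau\varphi(y+M_t)]\le-c\,\overline m(t)\E\tau$ for all $\tau$. In case (ii) it gives $\E[\tau\varphi(y+M_t)]>c\,\overline m(t)\E\tau$ for some $\tau$. Once $\eps(t)<c$, Lemma~\ref{lem:reduction} yields $Q(\tau)\le0$ for all $\tau$ in the first case, and $Q(\tau)>0$ for some $\tau$ in the second. The last claim is immediate from the same lemma.
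\end{proof}

\begin{remark}
Suppose that $J$ has a nonzero gradient at $x_0$, with direction $\mathbf n$. Then
\[
\Sigma_t=\{y:\ \mathbf n\cdot y\le-G_0(t;\mathbf n\cdot M)\}.
\]
So the boundary is displaced along the normal by the index of the projected process, and this displacement depends on the pay-off only through $\mathbf n$.

An example is the basket put $g(x)=(K-\sum_ie^{x_i})^+$, with $\E e^{X^i_t}=e^{(r-q_i)t}$. In the money,
\[
J(x)=\sum_iq_ie^{x_i}-rK+\int\Big(\sum_ie^{x_i+z_i}-K\Big)^+\nu(dz).
\]
This is convex in $(e^{x_1},\dots,e^{x_n})$ and tends to $-rK$ as these variables tend to $0$. Hence $\varphi(-1,\dots,-1)\le-rK$ at every zero of $J$ in the money, and Theorem~\ref{thm:general} applies there.
\end{remark}

\subsection{The put}

\begin{theorem}\label{thm:put}
Let $d<0$ and let $X$ have infinite variation. Put $\beta=a/\kappa$, with $a$ and $\kappa$ as in \eqref{eq:kappa}. Then
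\[
B-b(t)\sim G_\beta(t),\qquad t\downarrow0 .
\]
In particular, all limit points of $(B-b(t))/m(t)$ lie in $[\frac12,1+2\beta]$.
\end{theorem}

\begin{proof}
The put pay-off satisfies \eqref{eq:g} at $x_0=B$. By \eqref{eq:kappa} we have $\varphi=\kappa\varphi_\beta$, so $\Sigma_t=(-\infty,-G_\beta(t)]$, and we can take $\mathbf e=-1$. By \eqref{eq:msym} and \eqref{eq:Gbounds}, $G_\beta(t)$ and $\overline m(t)$ are comparable. Apply Theorem~\ref{thm:general} to $y=-G_\beta(t)-\eta\,\overline m(t)$ and to $y=-G_\beta(t)+2\eta\,\overline m(t)$. In view of \eqref{eq:b}, we obtain $|B-b(t)-G_\beta(t)|\le2\eta\,\overline m(t)$ for small $t$. Since $\eta>0$ is arbitrary, the result follows.
\end{proof}

\section{The free boundary is linear when the variation is finite}

In this section $d<0$ and $X$ has finite variation. The drift of $X$ is then
\[
\delta=d+\lambda_-,\qquad\lambda_-\triangleq\int_{z<0}(1-e^z)\,\nu(dz).
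\]
We extend $J$ to the real line by $J(0)=-d$ and $J(x)=\int(1-e^{x+z})^+\nu(dz)$ for $x>0$. Then $J$ is bounded and continuous except possibly at $0$, where $J(0-)=-d$ and $J(0+)=\lambda_-=\delta-d$. By Lemma~\ref{lem:dynkin},
\begin{equation}\label{eq:wfv}
w(x,t)=\sup_{\tau\in\S_t}\E\int_0^\tau e^{-rs}J(x+X_s)\,ds,\qquad\text{so that}\qquad 0\le w(x,t)\le Ct .
\end{equation}
The drift and the time value gained after a jump are now of the same order as the fluctuations of $X$. We first compute this time value.

\begin{lemma}\label{lem:timevalue}
As $v\to0$ and $s\downarrow0$,
\[
w(p+v,s)=sJ(p)^++o(s)\quad\text{for each }p\ne0,\qquad w(v,s)=sJ(0)+(v+\delta s)^+-v^++o(s).
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:2}.
\end{proof}

\begin{theorem}\label{thm:fv}
Let $d<0$ and let $X$ have finite variation. Put $A=\int_{z>0}J(B+z)\,\nu(dz)\in[0,\infty)$. Then $(B-b(t))/t\to\gamma$ as $t\downarrow0$, where $\gamma$ is the unique solution of
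\begin{equation}\label{eq:gamma}
\kappa\gamma-a(\delta-\gamma)^+=\max\Big\{A,\ \frac{A+\kappa\delta}2\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $y\in\R$ and $0<\rho<|B|$. Let $\zeta$ be the first time that $X$ makes a jump with $|z|>\rho$, and let $V$ be the sum of the jumps with $|z|\le\rho$. Thus $X_s=\delta s+V_s$ for $s<\zeta$. By \eqref{eq:dpp}, Lemma~\ref{lem:dynkin} and the compensation formula,
\begin{equation}\label{eq:Ffv}
w(B+ty,t)=\sup_{\tau\in\S_t}\E\int_0^{\tau\wedge\zeta}e^{-rs}F(B+ty+\delta s+V_s,\,t-s)\,ds,
\end{equation}
where $F(x,s)=J(x)+\int_{|z|>\rho}w(x+z,s)\,\nu(dz)$.

{\bf Step 1.} Let $A_\rho=\int_{z>\rho}J(B+z)\,\nu(dz)$. Note that $J<0$ to the left of $B$ and $J\ge0$ to the right of $B$. By Lemma~\ref{lem:timevalue} and bounded convergence, there is $\rho'>0$ such that
\[
\Big|\int_{|z|>\rho}w(B+z+v,s)\,\nu(dz)-A_\rho s-a\big((v+\delta s)^+-v^+\big)\Big|\le\rho s\qquad\text{if }|v|\le\rho',\ s\le\rho'.
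\]
For all other $v$, the left side is at most $C_\rho s\le C_\rho s|v|/\rho'$, by \eqref{eq:wfv}. The function $J$ is bounded, is Lipschitz near $B$, and satisfies \eqref{eq:kappa}. Hence, for small $t$ and all $s\le t$ and $v'\in\R$,
\begin{equation}\label{eq:Fexp}
\big|e^{-rs}F(B+ty+\delta s+v',\,t-s)-t\,f_\rho(s/t)\big|\le C|v'|+2\rho t,
\end{equation}
where $C$ does not depend on $\rho$, and
\[
f_\rho(\theta)\triangleq\kappa(y+\delta\theta)+a(y+\delta)^++A_\rho(1-\theta).
\]

{\bf Step 2.} Put $\tau'=\tau\wedge\zeta$. By Lemma~\ref{lem:wald},
\[
\E\int_0^{\tau'}|V_s|\,ds\le t\,\E\tau'\int_{|z|\le\rho}|z|\,\nu(dz).
\]
Since $f_\rho$ is affine, the expectation in \eqref{eq:Ffv} differs from $t\,\E[\tau'f_\rho(\tau'/(2t))]$ by at most $\eps_\rho\,t\,\E\tau'$, where $\eps_\rho\to0$ as $\rho\downarrow0$. Moreover,
\[
\max_{0\le\theta\le1/2}f_\rho(\theta)\longrightarrow\kappa y+a(y+\delta)^++\max\{A,(A+\kappa\delta)/2\}\qquad(\rho\downarrow0).
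\]
This limit is strictly increasing in $y$ and vanishes at $y=-\gamma$.

If $y<-\gamma$, choose $\rho$ with $f_\rho<-\eps_\rho$ on $[0,\frac12]$. Then $w(B+ty,t)=0$ for small $t$. If $y>-\gamma$, choose $\rho$ and $\theta\in(0,1]$ with $f_\rho(\theta/2)>\eps_\rho$, and take $\tau=\theta t$. Since $\P(\zeta\le t)\to0$, we get $w(B+ty,t)>0$ for small $t$. Now use \eqref{eq:b}.
\end{proof}

\begin{remark}
We have $\gamma>0$ unless $A=0$ and $\delta\le0$. This degenerate case requires $\nu((0,-B])=0$, and the theorem then says that $B-b(t)=o(t)$.
\end{remark}

\section{The free boundary that starts from the strike}

In this section $d\ge0$, so the upward jumps are summable. Write $X=X^++X^-$, where $X^+_t$ is $d\cdot t$ plus the sum of the upward jumps. The process $X^-$ is independent of $X^+$, has no upward jumps, and satisfies $\E e^{X_t^-}=1$. Its Laplace exponent is
\[
\psi(\theta)\triangleq\log\E e^{\theta X^-_1}=\frac{\sigma^2}2\theta(\theta-1)+\int_{z<0}\big(e^{\theta z}-1-\theta(e^z-1)\big)\,\nu(dz),\qquad\theta\ge0 .
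\]
If $\psi\equiv0$, then $X$ is nondecreasing and $b\equiv0$. We exclude this case. Then $\psi$ is strictly convex, $\psi(0)=\psi(1)=0$, and $\psi(\theta)=O(\theta^2)$ as $\theta\to\infty$. The ratio $\psi(\theta)/\theta$ increases to $\lambda_-=\int_{z<0}(1-e^z)\nu(dz)$ if $X$ has finite variation, and to $\infty$ otherwise.

The cost of waiting at distance $y>0$ below the strike is
\begin{equation}\label{eq:H}
H(y)\triangleq-J(-y)=d\,e^{-y}+r(1-e^{-y})+\int_{z>0}\min\{e^{-y}(e^z-1),\,1-e^{-y}\}\,\nu(dz).
\end{equation}
It is concave and nondecreasing, both in $y$ and in $1-e^{-y}$, and $r(1-e^{-y})\le H(y)\le r$. In particular, $y/H(y)$ is nondecreasing.

Define $\xi=\xi(t)\in(0,1)$, $\ell=\ell(t)$ and $\Lambda=\Lambda(t)$ by
\begin{equation}\label{eq:Lambda}
t\,\psi(1/\xi)=1,\qquad\ell\triangleq\log\Big(e+\frac{\xi}{tH(\xi)}\Big),\qquad\Lambda\triangleq\inf_{\theta\ge1}\frac{t\psi(\theta)+\ell}{\theta}.
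\end{equation}
Considering $\theta\le1/\xi$ and $\theta\ge1/\xi$ separately, we see that
\begin{equation}\label{eq:Lbounds}
\xi\le\Lambda\le2\ell\xi .
\end{equation}
Since $\xi=O(\sqrt t)$ and $\ell=O(\log(1/t))$, we have $\Lambda\to0$. Note that $\xi/t=\xi\psi(1/\xi)$. If $X$ has infinite variation, it follows that $\xi/t\to\infty$ and $\ell\to\infty$. If $X$ has finite variation, then $\xi\sim\lambda_-t$ and $\Lambda\le\lambda_-t$, so that $\Lambda\sim\lambda_-t$.

\subsection{A traveling wave}

\begin{lemma}\label{lem:super}
For $\eta\in(0,1)$ there is a constant $C_\eta$ with the following property. Let $\theta\ge2$, $y>0$ and $v=(1+\eta)\psi(\theta)/(\theta-1)$. If
\[
\theta y\ge C_\eta,\qquad16\,v\,e^{-\theta y}\le H(y),\qquad y+vt\le\tfrac12,
\]
then $b(t)\ge-y-vt$.
\end{lemma}

\begin{proof}
We take $C_\eta=8\log(1+1/\eta)$ and work in the variable $S=e^x$. Let $k_0=e^{-y}$, and let $\pi(dk)=c\,k^{\theta-2}dk$ be a probability measure on $(k_0,1)$. Since $k_0^{\theta-1}\le\frac12$, we have $c\le2\theta$. For $0\le s\le t$ define
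\[
U(S,s)=1-\int\min\{S,ke^{-vs}\}\,\pi(dk).
\]
This function is nonincreasing in $S$ and dominates $(1-S)^+$. It equals $1-S$ for $S\le k_0e^{-vs}$. Let $\L^\pm$ be the generators of $e^{X^\pm}$. We claim that
\begin{equation}\label{eq:supersol}
(\partial_s-\L^-)U+(r-\L^+)U\ge0\quad\text{almost everywhere.}
\end{equation}
As a function of $x$, $U$ is bounded and has a bounded Lipschitz derivative. After mollifying in $x$, It\^o's formula therefore gives $u(x,t)\le U(e^x,t)$, and the lemma follows.

To prove \eqref{eq:supersol}, we first note that
\[
\L^-f(S)=\frac{\sigma^2}2S^2f''(S)+\int_{z<0}\int_0^S(k-Se^z)^+f''(k)\,dk\,\nu(dz).
\]
This is increasing in $f''$, and $\L^-S^\theta=\psi(\theta)S^\theta$. Put $\widetilde S=\min\{Se^{vs},1\}$. If $\widetilde S\le k_0$, then $\partial_sU=\L^-U=0$. If $\widetilde S>k_0$, then
\[
\partial_sU=v\,e^{-vs}\frac c\theta\big(\widetilde S^\theta-k_0^\theta\big),\qquad
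\L^-U\le\frac{\psi(\theta)}{\theta-1}\,e^{-vs}\frac c\theta\,\widetilde S^\theta .
\]
For $Se^{vs}\le1$ the inequality follows by comparison with a multiple of $S^\theta$. For $Se^{vs}>1$ it holds because $\partial_S^2U$ vanishes there and the double integral is nonincreasing in $S$. Let $k_1=k_0(1+1/\eta)^{1/\theta}\le e^{-3y/4}$. We conclude that
\begin{equation}\label{eq:defect}
(\partial_s-\L^-)U\ge-2v\,e^{-\theta y}\,1_{\{k_0<\widetilde S<k_1\}} .
\end{equation}

Next, $(r-\L^+)f\ge0$ whenever $f$ is nonnegative and nonincreasing. This proves \eqref{eq:supersol} unless $k_0<\widetilde S<k_1$. In that range we use $k_*=e^{-y/4-vs}\ge\frac12$. Since $\pi((0,e^{-y/4}])\le e^{-(\theta-1)y/4}\le\frac12$, we have $\partial_SU\le-\frac12$ on $(0,k_*)$. Thus $U-\frac12(k_*-S)^+$ is nonincreasing and nonnegative. For $\widetilde S<k_1$ we have $\log(k_*/S)\ge y/2$, and \eqref{eq:H} gives
\[
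(r-\L^+)U\ge\tfrac12(r-\L^+)(k_*-S)^+=\tfrac12k_*H\big(\log(k_*/S)\big)\ge\tfrac14H(y/2)\ge\tfrac18H(y).
\]
By assumption, this compensates for \eqref{eq:defect}.
\end{proof}

\subsection{Waiting until maturity}

\begin{lemma}\label{lem:euro}
For $y>0$ let $c(y,t)=\E(e^{X^-_t-y}-1)^+$. Then
\begin{align}
w(-y,t)&\ge c(y,t)-rt\,\P(X_t^-<y),\label{eq:euro1}\\
w(-y,t)&\ge c(y,t)\Big(1-\frac{rt}{1-e^{-y}}\Big)-tH(y).\label{eq:euro2}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dynkin} to $X^+$. Since $X^+$ and $H$ are nondecreasing, we get
\[
\E\big[e^{-rt}g(x+X_t^+)\big]\ge g(x)-tH(-x)1_{\{x<0\}} .
\]
Substitute $x=X_t^--y$ and take expectations. Since $\E e^{X_t^-}=1$, we have $\E g(X^-_t-y)=g(-y)+c(y,t)$. The choice $\tau=t$ in \eqref{eq:u} therefore gives
\[
w(-y,t)\ge c(y,t)-t\,\E\big[H(y-X_t^-);\,X_t^-<y\big].
\]
The bound $H\le r$ yields \eqref{eq:euro1}. Next, write $H(y)=\widehat H(1-e^{-y})$, where $\widehat H$ is concave and nonnegative on $[0,1]$. By Jensen's inequality, the last expectation is at most
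\[
\widehat H\big(g(-y)+c(y,t)\big)\le H(y)\big(1+c(y,t)/g(-y)\big).
\]
This yields \eqref{eq:euro2}.
\end{proof}

\subsection{The rate}

\begin{theorem}\label{thm:strike}
Let $d\ge0$ and suppose that $X$ is not nondecreasing. Then $-b(t)\sim\Lambda(t)$ as $t\downarrow0$, where $\Lambda$ is defined in \eqref{eq:Lambda}.
\end{theorem}

\begin{proof}
Fix $\eta\in(0,\frac13)$. Throughout, $t$ is small.

{\bf Step 1. Finite variation.} Apply Lemma~\ref{lem:super} with $y=\eta t$ and let $\theta\to\infty$. This gives $-b(t)\le\eta t+(1+\eta)\lambda_-t$.

Conversely, let $y=(1-\eta)\lambda_-t$. We have $X_t^-/t\to\lambda_-$ almost surely (Theorem 43.20 in \cite{sato}). Hence $\P(X_t^-<y)\to0$, and $\liminf c(y,t)/t\ge\eta\lambda_-$ by Fatou's lemma. By \eqref{eq:euro1}, $w(-y,t)>0$, that is, $-b(t)>y$. Thus $-b(t)\sim\lambda_-t\sim\Lambda(t)$.

In the remaining steps $X$ has infinite variation, so $\ell\to\infty$.

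{\bf Step 2. Upper bound.} Choose $\theta\ge1$ with $(t\psi(\theta)+\ell)/\theta\le(1+\eta)\Lambda$. Then $\theta\ge1/(2\Lambda)\to\infty$. Put $y=(1+\eta)\ell/\theta+\eta\Lambda$, and let $v$ be as in Lemma~\ref{lem:super}. We have $\theta y\ge(1+\eta)\ell\to\infty$. By \eqref{eq:Lbounds}, $v\le8\Lambda/t\le16\,\ell\xi/t$. Since $e^{-\ell}\le tH(\xi)/\xi$,
\[
16\,v\,e^{-\theta y}\le256\,\ell\,e^{-\eta\ell}H(\xi)\le\eta H(\xi)\le H(\eta\xi)\le H(y).
\]
So Lemma~\ref{lem:super} applies, and
\[
-b(t)\le y+vt\le\Big((1+\eta)^2\frac{\theta}{\theta-1}+\eta\Big)\Lambda .
\]

{\bf Step 3. Lower bound.} We use exponential tilting, as in \cite{jp}. Let
\[
I(\theta)=t\big(\theta\psi'(\theta)-\psi(\theta)\big)=t\int_0^\theta p\,\psi''(p)\,dp .
\]
Since $\sigma>0$ or $\nu((-\infty,0))=\infty$, this increases to infinity with $\theta$. Choose $\theta\ge1$ with $I\triangleq I(\theta)=(1-\eta)\ell$.

Under the measure with density $e^{\theta X_t^--t\psi(\theta)}$, the variable $X_t^-$ has mean $\bar x=t\psi'(\theta)$ and variance $\varsigma^2=t\psi''(\theta)$. We have
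\[
\bar x=\frac{t\psi(\theta)+I}{\theta}\ge\max\Big\{(1-\eta)\Lambda,\ \frac I\theta\Big\},\qquad\theta^2\varsigma^2\le2I,
\]
where the last bound holds because $\psi''$ is nonincreasing. In particular $\varsigma=o(\bar x)$. Chebyshev's inequality under the tilted measure gives
\[
\P\big(X_t^-\ge(1-2\eta)\Lambda\big)\ge\P\big(|X_t^--\bar x|\le2\varsigma\big)\ge\tfrac34e^{-I-2\sqrt{2I}}\ge e^{-(1-\eta/2)\ell}.
\]
Now let $y=(1-3\eta)\Lambda$. Since $\xi\le\Lambda$, we have $e^\ell\le2\xi/(tH(\xi))\le2\Lambda/(tH(\Lambda))$. Therefore
\[
c(y,t)\ge\E(X_t^--y)^+\ge\eta\Lambda\,e^{-(1-\eta/2)\ell}\ge\frac\eta2\,e^{\eta\ell/2}\,tH(y).
\]
As $\ell\to\infty$ and $y/t\to\infty$, \eqref{eq:euro2} shows that $w(-y,t)>0$. Hence $-b(t)>(1-3\eta)\Lambda$. Letting $\eta\downarrow0$ in Steps 2 and 3 completes the proof.
\end{proof}

\section{Examples and the H\"older exponent at maturity}

We refer to \cite{cont} for the models named below.

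\subsection{The case $d<0$}
Theorems~\ref{thm:put} and \ref{thm:fv}, together with Proposition~\ref{prop:eval}, give the following rates.

{\bf (i)} If $\sigma>0$, then $B-b(t)\sim\sigma G_\beta(1;W)\sqrt t$, whatever the jumps. This extends the results of \cite{bl} and \cite{fg} to jumps of infinite variation. The constant $G_0(1;W)\approx0.64$ is the one found by \cite{lv}.

{\bf (ii)} Suppose that $\sigma=0$ and $\nu$ has a density that behaves like $c/z^2$ at the origin. This covers the normal inverse Gaussian and Meixner models, and the generalized hyperbolic models of infinite variation. Then
\[
B-b(t)\sim c\,t\log(1/t).
\]

{\bf (iii)} In the CGMY model with $1<Y<2$,
\[
B-b(t)\sim G_0(1;Z)\,t^{1/Y},
\]
where $Z$ is symmetric stable with characteristic exponent $\vartheta|p|^Y$ and $\vartheta=2C\,\Gamma(-Y)|\cos(\pi Y/2)|$. We do not have a closed form for this constant. By Theorem~\ref{thm:index} it lies between $\frac12m(1;Z)$ and $m(1;Z)$, and Spitzer's identity gives
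\[
m(1;Z)=Y\,\E Z_1^+=\frac Y\pi\,\Gamma(1-1/Y)\,\vartheta^{1/Y}.
\]

{\bf (iv)} In the variance gamma model, and in the CGMY model with $Y<1$, if $d<0$ then
\[
B-b(t)\sim\max\Big\{\frac A\kappa,\ \frac A{2\kappa}+\frac\delta2\Big\}\,t .
\]

\subsection{The case $d\ge0$}
Suppose that $\psi(\theta)\sim C\theta^\alpha$ as $\theta\to\infty$, with $1<\alpha\le2$. If $\sigma>0$, this holds with $\alpha=2$ and $C=\sigma^2/2$. Under \eqref{eq:tails} with $1<\alpha<2$, it holds with $C=c_-\Gamma(2-\alpha)/(\alpha-1)$.

Suppose also that $H(y)=y^{1-\alpha_++o(1)}$ as $y\downarrow0$. If $d>0$, then $\alpha_+=1$. If $d=0$, then $\alpha_+=0$ for upward jumps of finite activity, and $\alpha_+$ is their index if they are stable-like. We have $\ell\sim(1-\alpha_+/\alpha)\log(1/t)$, and Theorem~\ref{thm:strike} gives
\[
-b(t)\sim\alpha\,(Ct)^{1/\alpha}\Big(\frac{\alpha-\alpha_+}{\alpha(\alpha-1)}\log\frac1t\Big)^{1-1/\alpha}.
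\]
For $d>0$ this recovers the rates of \cite{barles}, \cite{pham}, \cite{lm13} and \cite{fg}. For $\sigma>0$ it reads
\[
-b(t)\sim\sigma\sqrt{(2-\alpha_+)\,t\log(1/t)} .
\]
Thus the factor $\sqrt2$ found for $d=0$ by \cite{lv} and \cite{bl} is one end of a continuum, determined by the activity of the upward jumps.

\subsection{The H\"older exponent}
Let $\alpha_0=2$ if $\sigma>0$. Otherwise let $\alpha_0=\inf\{p\in[1,2]:\int_{|z|\le1}|z|^p\nu(dz)<\infty\}$. For processes of infinite variation this is the Blumenthal--Getoor index.

\begin{corollary}
We have $b(0+)-b(t)=O(t)$ if and only if $X$ has finite variation. If $X$ has infinite variation, then $b(0+)-b(t)=O(t^p)$ for every $p<1/\alpha_0$ and for no $p>1/\alpha_0$.
\end{corollary}

\begin{proof}
For finite variation, use Theorems~\ref{thm:fv} and \ref{thm:strike}. Now let $X$ have infinite variation. If $d<0$, then $b(0+)-b(t)$ is comparable to $m(t)$. If $d\ge0$, it lies between multiples of $\xi(t)$ and $\xi(t)\log(1/t)$, by \eqref{eq:Lbounds}. Both $m(t)/t$ and $\xi(t)/t$ tend to infinity, which proves the first claim.

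If $\sigma>0$, both $m$ and $\xi$ are of order $\sqrt t$. So let $\sigma=0$. Suppose that $\int_{|z|\le1}|z|^p\nu(dz)<\infty$ with $1<p\le2$. Splitting the jumps at $t^{1/p}$ in \eqref{eq:mup} gives $m(t)=O(t^{1/p})$. Also $\psi(\theta)=O(\theta^p)$, so $\xi(t)=O(t^{1/p})$.

Finally, let $1\le p<\alpha_0$. Then $y^p\nu(\{y<|z|\le1\})\to\infty$ along a sequence $y\downarrow0$. Put $t=y^p$. With probability tending to one, $M$ makes a jump larger than $y$ before time $t$, so $m(t)\ge y/5$ eventually, by \eqref{eq:msym}. If $d\ge0$, then $y\,\nu((y,\infty))\to0$, and $\psi(1/y)\ge\frac1{10}\nu((-\infty,-y))$ for $y\le\frac12$. Hence $t\psi(1/y)\ge1$, that is, $\xi(t)\ge y$, eventually along the sequence.
\end{proof}

\appendix
\renewcommand{\theequation}{A-\arabic{equation}}
\section{}

\subsection{Proof of Lemma~\ref{lem:reduction}}\label{app:1}
Choose $\rho\in(0,1)$ and $\widetilde g\in C_b^3(\R^n)$ such that $\widetilde g=g$ on the ball of radius $4\rho$ around $x_0$. Let $\zeta$ be the first time that $X$ makes a jump with $|z|>\rho$, and let $\lambda=\nu(\{|z|>\rho\})$. Let $Y$ be $X$ with all such jumps removed, and let $\L_Y$ be its generator. The function $j=\L_Y\widetilde g-(r+\lambda)\widetilde g$ belongs to $C_b^1$, and near $x_0$,
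\[
J(x)=j(x)+\int_{|z|>\rho}g(x+z)\,\nu(dz).
\]
Since $g$ is semiconvex and Lipschitz, at every point $p$ it has a directional derivative $D_p(v)$, which is convex, positively homogeneous and Lipschitz in $v$. By bounded convergence,
\begin{equation}\label{eq:phi}
\varphi(v)=\nabla j(x_0)\cdot v+\int_{|z|>\rho}D_{x_0+z}(v)\,\nu(dz).
\end{equation}
Below, $x=x_0+y$, and $t\le1$ is so small that $|y|\le\rho$.

{\bf Step 1. Stopping at the first large jump.} Put $F(x,s)=j(x)+\int_{|z|>\rho}u(x+z,s)\,\nu(dz)$. Dynkin's formula and the compensation formula give
\begin{align*}
\E\big[e^{-r\tau}\widetilde g(x+Y_\tau);\,\tau<\zeta\big]&=g(x)+\E\int_0^{\tau\wedge\zeta}e^{-rs}j(x+Y_s)\,ds,\\
\E\big[e^{-r\zeta}u(x+X_\zeta,t-\zeta);\,\zeta\le\tau\big]&=\E\int_0^{\tau\wedge\zeta}e^{-rs}\int_{|z|>\rho}u(x+Y_s+z,t-s)\,\nu(dz)\,ds .
\end{align*}
By \eqref{eq:dpp}, we have $w(x,t)=\sup_{\tau\in\S_t}Q(\tau)$, where
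\[
Q(\tau)\triangleq\E\int_0^{\tau\wedge\zeta}e^{-rs}F(x+Y_s,t-s)\,ds+\E\big[e^{-r\tau}(g-\widetilde g)(x+Y_\tau);\,\tau<\zeta\big].
\]
The last term is at most $C\,\P(|Y_\tau|>3\rho)$ in absolute value. Let $T$ be the first time that $|Y|>\rho$. Then
\[
\P(T\le\tau)\le\rho^{-2}\E|Y_{T\wedge\tau}|^2\le C\,\E\tau .
\]
Since $|Y_T|\le2\rho$, the strong Markov property gives $\P(|Y_\tau|>3\rho)\le\P(T\le\tau)\,\P(T\le t)\le Ct\,\E\tau$.

{\bf Step 2. Expansion of $F$.} We claim that for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{eq:Fclaim}
\big|F(x_0+v,s)-\E\varphi(v+M_s)\big|\le\eta\big(|v|+\overline m(t)\big)+C_\eta\big(|v|^2+t\big),\qquad v\in\R^n,\ s\le t .
\end{equation}
For $0<h\le1$ let
\[
\omega_p(h)=\sup_{0<|v|\le h}\frac{|g(p+v)-g(p)-D_p(v)|}{|v|}.
\]
Since $g$ is Lipschitz, $\omega_p(h)$ is bounded uniformly in $p$, and tends to $0$ with $h$ for each $p$. For all $v$,
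\[
|g(p+v)-g(p)-D_p(v)|\le\omega_p(h)|v|+C|v|^2/h .
\]
Ignoring the discount, the drift and the jumps larger than one changes $u(p+v,s)$ by at most $Cs$. Thus
\[
\Big|u(p+v,s)-\sup_{\tau\in\S_s}\E g(p+v+M_\tau)\Big|\le Cs .
\]
By convexity, $\sup_{\tau\in\S_s}\E D_p(v+M_\tau)=\E D_p(v+M_s)$. Hence
\[
\big|u(p+v,s)-g(p)-\E D_p(v+M_s)\big|\le\omega_p(h)\big(|v|+\overline m(t)\big)+C\big(|v|^2+t\big)/h .
\]
Put $p=x_0+z$, integrate over $|z|>\rho$, and choose $h$ so that $\int_{|z|>\rho}\omega_{x_0+z}(h)\,\nu(dz)\le\eta/2$. We also have
\[
|j(x_0+v)-j(x_0)-\nabla j(x_0)\cdot v|\le\tfrac12\eta|v|+C_\eta|v|^2 .
\]
Adding these bounds and using $J(x_0)=0$, $\E M_s=0$ and \eqref{eq:phi}, we obtain \eqref{eq:Fclaim}.

{\bf Step 3. Integration.} Let $\Phi_s=\E[\varphi(y+M_t)\mid\F_s]$, so that $|\Phi_s|\le C(|y|+\overline m(t)+|M_s|)$. For $s<\zeta$ we have $Y_s=X_s=M_s+\mu s$. Since $\varphi$ is Lipschitz, \eqref{eq:Fclaim} gives, for $s<\zeta$,
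\[
\big|e^{-rs}F(x+Y_s,t-s)-\Phi_s\big|\le(\eta+Ct)\big(|y|+\overline m(t)+|M_s|\big)+C_\eta\big(|y|^2+|M_s|^2+t\big),
\]
with a larger $C_\eta$. Lemma~\ref{lem:wald} and Doob's inequality give
\[
\E\int_0^\tau|M_s|\,ds\le\overline m(t)\,\E\tau,\qquad\E\int_0^\tau|M_s|^2ds\le Ct\,\E\tau .
\]
Since $|y|\le R\,\overline m(t)$ and $\overline m(t)^2\le Ct$, these bounds and Step 1 show that
\[
\Big|Q(\tau)-\E\int_0^{\tau\wedge\zeta}\Phi_s\,ds\Big|\le\big(\eta(R+2)\,\overline m(t)+C_{\eta,R}\,t\big)\,\E\tau .
\]
It remains to remove $\zeta$. We have $|M_\zeta|\le|M_{\zeta-}|+1$. The strong Markov property and the compensation formula therefore give
\[
\E\int_{\tau\wedge\zeta}^\tau|\Phi_s|\,ds\le Ct\,\E\big[1+|M_{\zeta-}|;\ \zeta\le\tau\big]\le Ct\lambda\,\E\int_0^\tau(1+|M_s|)\,ds\le Ct\,\E\tau .
\]
By \eqref{eq:tower}, $\E\int_0^\tau\Phi_s\,ds=\E[\tau\varphi(y+M_t)]$. Since $t=o(\overline m(t))$ and $\eta$ is arbitrary, the lemma follows. \hfill$\square$

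\subsection{Proof of Lemma~\ref{lem:timevalue}}\label{app:2}
By \eqref{eq:wfv},
\[
\Big(\E\int_0^se^{-rh}J(p+v+X_h)\,dh\Big)^+\le w(p+v,s)\le\E\int_0^sJ(p+v+X_h)^+dh .
\]
For $p\ne0$ the claim follows, because $J$ is bounded and is continuous at $p$.

For $p=0$ we use that $J(x)=J(0)+\delta1_{\{x>0\}}+o(1)$ as $x\to0$, and that both one-sided limits are nonnegative. Hence both bounds equal
\[
sJ(0)+\delta\int_0^s\P(v+X_h>0)\,dh+o(s).
\]
If $\delta=0$, we are done. Otherwise, note that $\sup_{h\le s}|X_h-\delta h|/s\to0$ almost surely. For every $v$ and $\eps>0$, the set $\{h:|v+\delta h|\le\eps s\}$ has length at most $2\eps s/|\delta|$. So, uniformly in $v$,
\[
\delta\int_0^s\P(v+X_h>0)\,dh=\delta\int_0^s1_{\{v+\delta h>0\}}\,dh+o(s)=(v+\delta s)^+-v^++o(s).
\]
This completes the proof. \hfill$\square$

\end{document}
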